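\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\tv}{{\textsc{tv}}}
\newcommand{\Dob}{{\rm Dob}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title{A short proof of polynomial mixing for 2D Ising\\ with plus boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Glauber dynamics of the 2D Ising model on an $n\times n$ box with plus boundary conditions. Ganguly and Gheissari recently proved that it mixes in polynomial time at every low temperature, through a multiscale analysis of the interface based on Ornstein--Zernike theory. We give a short proof of their theorem that works at a single scale.

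The idea is to translate the interface instead of equilibrating it. We lower a sample with Dobrushin boundary conditions by one lattice unit, one column at a time, and use the FKG inequality to show that the intermediate configurations are typical up to a polynomial factor. A comparison of generators turns this into a mixing time bound. The only equilibrium inputs are classical correlation inequalities, planar duality, and exponential decay of correlations.
\end{abstract}

\tableofcontents

\section{Introduction}

The Ising model at inverse temperature $\beta$ on a finite set $A\subset\Z^2$, with boundary conditions $\eta$, is the following distribution on the $\pm1$ configurations that agree with $\eta$ outside $A$:
\begin{equation}\label{eq:Ising}
 \pi_A^\eta(\sigma)=\frac1{Z_A^\eta}\exp\Big(\beta\sum_{x\sim y:\,\{x,y\}\cap A\ne\emptyset}\sigma_x\sigma_y\Big)\,.
\end{equation}
We call the spins in $A$ \emph{active} and the others \emph{frozen}. The Glauber dynamics resamples each active spin at rate one from its conditional law given the rest. Its generator and Dirichlet form are
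\[
 \cL_A^\eta f(\sigma)=\sum_{x\in A}\big(\pi_{\{x\}}^\sigma[f]-f(\sigma)\big)\,,\qquad
 \cE_A^\eta(f,f)=-\pi_A^\eta[f\,\cL_A^\eta f]=\sum_{x\in A}\pi_A^\eta\big[\Var_{\pi^\sigma_{\{x\}}}(f)\big]\,.
\]
The mixing time $\tmix$ is the first time at which the law of the chain is within total-variation distance $1/4$ of $\pi_A^\eta$, for every initial state.

We work at low temperature, $\beta>\beta_c=\frac12\log(1+\sqrt2)$, on the box $\Lambda_n=\{1,\dots,n\}^2$. Without boundary conditions, the passage between the two phases takes time exponential in $n$~\cite{CGMS}. Plus boundary conditions should remove this bottleneck: according to Lifshitz~\cite{Lifshitz}, a minus droplet shrinks by curvature and disappears in time of order $n^2$. For large $\beta$, Martinelli~\cite{Mar94} proved an upper bound of $\exp(n^{1/2+o(1)})$, which Martinelli and Toninelli~\cite{MaTo} improved to $\exp(n^{o(1)})$. Lubetzky, Martinelli, Sly and Toninelli~\cite{LMST} reached $n^{O(\log n)}$ for all $\beta>\beta_c$. The polynomial bound was obtained very recently by Ganguly and Gheissari~\cite[Theorem~1.1]{GG}. The purpose of this paper is to give a simpler proof of it.

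\begin{theorem}\label{thm:main}
Fix $\beta>\beta_c$. There is a constant $C_\beta$ such that, for all $n\ge2$, the Glauber dynamics on $\Lambda_n$ with plus boundary conditions has $\tmix\le n^{C_\beta}$.
\end{theorem}

\subsection{Challenges and ideas}

The proofs in~\cite{MaTo,LMST,GG} equilibrate an interface by recursion on its length. There are of order $\log n$ scales, so a polynomial bound allows a loss of only a constant per scale. In~\cite{GG} this is achieved with a renewal representation of the interface and local limit theorems. Separate arguments there treat the spins away from the interface, and the passage from a dynamics on interfaces back to the dynamics on spins.

We avoid the recursion by asking for less. To remove the minus phase from $\Lambda_n$, it is enough to move an interface that is \emph{already in equilibrium} down by one unit, $O(n)$ times in a row. The laws before and after such a move are translates of each other, so they come with an explicit coupling.

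From now on, configurations are defined on the graph $\{0,\dots,n+1\}\times\Z$. For $k\in\Z$, let
\[
 D_k=\{1,\dots,n\}\times\{k-3n+1,\dots,k+3n\}\,,\qquad \pi_k^\Dob=\pi_{D_k}^{\xi_k}\,,
\]
where the Dobrushin boundary conditions $\xi_k$ are plus at heights greater than $k$ and minus elsewhere. Call a measure $\pi_A^\eta$ \emph{admissible} if all of its frozen spins in $\Lambda_n$ are minus; there is no restriction outside $\Lambda_n$. For a function $f$ of the spins in $\Lambda_n$, set
\[
 \cE^*(f)=\sup\big\{\cE_A^\eta(f,f):\ \pi_A^\eta\text{ is admissible}\big\}\,.
\]
Our main estimate bounds the cost of one move.

\begin{theorem}\label{thm:translate}
Fix $\beta>\beta_c$. There is a constant $C$ such that for all large $n$, all $k>-2n$ and all $f:\{\pm1\}^{\Lambda_n}\to[0,1]$,
\[
 \big|\pi_k^\Dob[f]-\pi_{k-1}^\Dob[f]\big|\le n^C\sqrt{\cE^*(f)}+n^{-8}\,.
\]
\end{theorem}

Theorem~\ref{thm:main} follows by applying this to a time average of the semigroup, for which monotonicity makes $\cE^*(f)$ small. We need no Ornstein--Zernike theory, local limit theorem, induction on scales, dynamics on interfaces, weak Poincar\'e inequality or censoring theorem, and we use no result of~\cite{GG}. Their proof passes through polynomial mixing with diagonal Dobrushin boundary conditions \cite[Theorem~1.3]{GG}; ours bypasses that statement and does not reprove it.

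Several ideas come from earlier work. Comparing with Dobrushin boundary conditions through monotonicity goes back to~\cite{Mar94,MaTo,LMST}. From~\cite{GG} we take the use of strips of width $O(\log n)$ as blocks, and the insight that changing the domain one site at a time lets one discard configurations that are atypical in equilibrium. Lemma~\ref{lem:energy} does the job that the Peres--Winkler censoring inequality~\cite{PW} does there. Our interpolation is in the spirit of canonical paths~\cite{JS,Mar94}. Section~\ref{sec:contours} consists of standard equilibrium arguments, written out for completeness. To our knowledge, the energy bound of Lemma~\ref{lem:energy} and the translation argument of Sections~\ref{sec:shear} and~\ref{sec:translate} have not been used for this problem before.

\section{Proof sketch}

Throughout, $\beta>\beta_c$ is fixed, $n$ is large, distances are in the $\ell^\infty$ norm, and $c,C>0$ are constants that depend only on $\beta$ and may change from line to line. We set
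\[
 w=\lceil K\log n\rceil\,,
\]
where $K=K(\beta)$ is large enough for Lemmas~\ref{lem:decouple} and~\ref{lem:regular}. In particular $e^{O(w)}\le n^C$.

\subsection{From the mixing time to a single test function}

Let $\cL=\cL_{\Lambda_n}^+$ and $P_t=e^{t\cL}$. The dynamics is monotone, so $P_t$ preserves increasing functions.

\begin{lemma}\label{lem:energy}
Let $g:\{\pm1\}^{\Lambda_n}\to[0,1]$ be increasing, let $T>0$, and put $f=\frac1T\int_0^TP_tg\,dt$. Then $\cE^*(f)\le1/T$, and every admissible measure $\mu$ satisfies
\begin{equation}\label{eq:sandwich}
 \mu[g]\le\mu[f]\le\mu[P_Tg]\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\pi_A^\eta$ be admissible. For every increasing function $h$ of the spins in $\Lambda_n$, we claim that
\begin{equation}\label{eq:generators}
 \cL_A^\eta h\le\cL h\qquad\text{on the support of }\mu\,.
\end{equation}
Compare the two sides site by site. A site outside $\Lambda_n$ contributes to neither. A site in $A\cap\Lambda_n$ is at least as likely to be set to plus by $\cL$, which treats every neighbor outside $\Lambda_n$ as plus. A site in $\Lambda_n\setminus A$ contributes only to the right side, and its term is nonnegative because its spin is minus. This proves~\eqref{eq:generators}.

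Now $f$ is increasing, $0\le f\le1$, and $\cL f=(P_Tg-g)/T\le1/T$. Since $\mu[\cL_A^\eta f]=0$,
\[
 \cE_A^\eta(f,f)=\mu\big[(1-f)\,\cL_A^\eta f\big]\le\mu\big[(1-f)\,\cL f\big]\le1/T\,.
\]
Also $\frac{d}{dt}\mu[P_tg]=\mu[\cL P_tg]\ge\mu[\cL_A^\eta P_tg]=0$, which gives~\eqref{eq:sandwich}.
\end{proof}

\subsection{Mixing in thin strips}

Our only Poincar\'e inequality is the classical cut-width bound; see~\cite[Theorem~6.4]{Mar99} and \cite[Proposition~1.1]{BKMP}. Boundary conditions act as external fields, which cancel in the canonical path argument given there.

\begin{lemma}\label{lem:cutwidth}
If a finite set $A$ lies in $m$ consecutive columns, then for all $\eta$ and $f$,
\[
 \Var_{\pi_A^\eta}(f)\le C|A|e^{Cm}\,\cE_A^\eta(f,f)\,.
\]
\end{lemma}

\subsection{Lowering an interface one column at a time}

We now describe the proof of Theorem~\ref{thm:translate}. Take a sample from $\pi_k^\Dob$. Lower everything to the left of column $j$ by one unit, including the domain and the boundary conditions. Then resample the spins within distance $w$ of column $j$, as in Figure~\ref{fig:shear}. As $j$ runs from left to right, the resulting law moves from $\pi_k^\Dob$ to $\pi_{k-1}^\Dob$. Consecutive laws agree outside a strip of width $O(w)$. By Lemma~\ref{lem:cutwidth}, it therefore suffices to show that each has polynomially bounded density with respect to an Ising measure, outside an event of small probability.

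\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!20] (4,-2.4)--(5,-2.4)--(5,-2)--(6,-2)--(6,2)--(5,2)--(5,1.6)--(4,1.6)--cycle;
\draw (0,-2.4)--(5,-2.4)--(5,-2)--(10,-2)--(10,2)--(5,2)--(5,1.6)--(0,1.6)--cycle;
\draw[thick] (0,-0.4)--(0.8,-0.1)--(1.5,-0.5)--(2.4,0.1)--(3.2,-0.2)--(4,0);
\draw[thick,dashed] (4,0)--(4.7,-0.2)--(5.3,0.4)--(6,0.3);
\draw[thick] (6,0.3)--(6.8,0.6)--(7.7,-0.1)--(8.8,0.3)--(10,0);
\node at (2,0.9) {$+$}; \node at (8,1.2) {$+$};
\node at (2,-1.4) {$-$}; \node at (8,-1.1) {$-$};
\node at (2,-2.9) {\small lowered};
\node at (5,-2.9) {\small resampled};
\node at (8,-2.9) {\small unchanged};
\end{tikzpicture}
\caption{An intermediate configuration. The shaded strip is centered on column $j$.}\label{fig:shear}
\end{figure}

This density is governed by the partition function of the strip, and by how it changes when one of its two sides is shifted. In the plus phase the partition function nearly factorizes over the two sides, so the shift has little effect. The Dobrushin case reduces to the plus phase by flipping the spins below the interface. The flip costs a factor $e^{O(w)}$, because the interface crosses the strip within a window of height $O(w)$.

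\subsection{Reducing all-plus boundary to the translation estimate}

The rectangle $D_{-2n}$ has the same top and sides as $\Lambda_n$, and its interface is far below $\Lambda_n$. This gives the following comparison, proved at the end of Section~\ref{sec:contours}.

\begin{lemma}\label{lem:stationary}
Let $v\in\Lambda_n$ have height $v_2\ge n/2$, and let $B=\{x\in\Lambda_n:\|x-v\|_\infty\le w\}$. Then
\[
 \pi_{-2n}^\Dob(\sigma_v=1)\ge\pi_B^+(\sigma_v=1)-2n^{-10}\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bounded values of $n\ge2$ can be absorbed into $C_\beta$. Let $g_v=\mathbf 1\{\sigma_v=1\}$. By the monotone coupling, the worst-case distance to equilibrium at time $T$ is at most
\begin{equation}\label{eq:coupling}
 \sum_{v\in\Lambda_n}\big(P_Tg_v(+)-P_Tg_v(-)\big)\,.
\end{equation}
Take $T=n^{C_\beta}$ with $C_\beta$ large. Fix $v$ and write $g=g_v$. By reflection symmetry we may assume $v_2\ge n/2$. Let $B$ be as in Lemma~\ref{lem:stationary}.

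From the all-plus start, freezing the spins outside $B$ to plus can only increase $P_Tg(+)$. The dynamics on $B$ has spectral gap at least $n^{-C}$ by Lemma~\ref{lem:cutwidth}, and each of its states has stationary probability at least $e^{-Cw^2}$. Hence
\[
 P_Tg(+)\le\pi_B^+[g]+\exp(Cw^2-n^{-C}T)\le\pi_B^+[g]+n^{-10}\,.
\]

For the all-minus start, let $f$ be as in Lemma~\ref{lem:energy}. The measure $\pi_{4n}^\Dob$ freezes all of $\Lambda_n$ to minus, and $\pi_{-2n}^\Dob$ freezes none of it, so both are admissible. Lemma~\ref{lem:energy} and $6n$ applications of Theorem~\ref{thm:translate} give
\[
 P_Tg(-)\ge\pi_{4n}^\Dob[f]\ge\pi_{-2n}^\Dob[f]-6n\big(n^CT^{-1/2}+n^{-8}\big)\ge\pi_{-2n}^\Dob[g]-7n^{-7}\,.
\]
By Lemma~\ref{lem:stationary}, the right side is at least $\pi_B^+[g]-8n^{-7}$. Thus~\eqref{eq:coupling} is at most $9n^{-5}\le1/4$.
\end{proof}

\subsection{Outline of paper}

Section~\ref{sec:contours} collects the equilibrium facts about the plus phase and the interface. Section~\ref{sec:shear} contains the main step, the density bound for the intermediate laws. Section~\ref{sec:translate} deduces Theorem~\ref{thm:translate}.

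\section{Low-temperature representation and interfaces}\label{sec:contours}

By translation invariance, we work with $k=0$ and write $D=D_0$ and $\xi=\xi_0$. For $0\le j\le n+2$, let $s_j$ be the \emph{shear} that lowers the columns $x_1<j$ by one unit and fixes the other columns. It acts on sites, sets and configurations. Define
\[
 \mu_j=\pi_{s_jD}^{s_j\xi}\,,\qquad\text{so that}\qquad\mu_0=\pi_0^\Dob\,,\quad\mu_{n+2}=\pi_{-1}^\Dob\,.
\]
All of the domains $s_jD$ lie in $U=\{1,\dots,n\}\times\{-3n,\dots,3n\}$. We use the FKG and GKS inequalities and the high-temperature expansion freely; see~\cite[Chapter~3]{FV}.

\subsection{Decoupling in the plus phase}

Truncated correlations decay exponentially in the infinite-volume plus phase at every $\beta>\beta_c$ \cite{MW,CCS}. By the GHS inequality~\cite{GHS}, freezing more spins to plus only decreases them. So for every finite $A\subset\Z^2$,
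\begin{equation}\label{eq:cov}
 0\le\Cov_{\pi_A^+}(\sigma_x,\sigma_y)\le Ce^{-c\|x-y\|_\infty}\,;
\end{equation}
see also~\cite[Section~2.3.1]{BCK}. This implies a form of ratio weak mixing~\cite{Alexander}. Write $+_I$ for the event that all spins in $I$ are plus.

\begin{lemma}\label{lem:decouple}
If $I,J\subset U$ are at distance at least $w$, then
$\pi_U^+(+_{I\cup J})\le(1+n^{-11})\,\pi_U^+(+_I)\,\pi_U^+(+_J)$.
\end{lemma}

\begin{proof}
Order $I$ and $J$, and telescope in both sets. This gives
\[
 \frac{\pi_U^+(+_{I\cup J})}{\pi_U^+(+_I)\,\pi_U^+(+_J)}
 =\prod_{x\in I,\,y\in J}\frac{\pi^+_{A_{xy}}(\sigma_x=\sigma_y=1)}{\pi^+_{A_{xy}}(\sigma_x=1)\,\pi^+_{A_{xy}}(\sigma_y=1)}\,,
\]
where $A_{xy}$ is $U$ with the predecessors of $x$ in $I$ and of $y$ in $J$ removed. Both probabilities in each denominator are at least $1/2$, so each factor is at most $1+\Cov_{\pi_{A_{xy}}^+}(\sigma_x,\sigma_y)$. By~\eqref{eq:cov}, the product is at most $\exp(Cn^4e^{-cw})$, which suffices for $K$ large.
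\end{proof}

\subsection{Contour decomposition}

Fix $j$ and put $\lambda=e^{-2\beta}$. Let $H$ be the graph of dual edges that cross an edge meeting $s_jD$, and let $F(\sigma)$ be the set of edges of $H$ that separate unequal spins. The boundary conditions change sign across one dual edge in column $0$ and one in column $n+1$, which we call the \emph{entry} and \emph{exit} edges. These meet $H$ at vertices
\[
 a\in\{(\tfrac12,\pm\tfrac12)\}\qquad\text{and}\qquad b\in\{(n+\tfrac12,\pm\tfrac12)\}\,.
\]
The map $\sigma\mapsto F(\sigma)$ is a bijection from the support of $\mu_j$ onto the edge sets in $H$ whose odd-degree vertices are $a$ and $b$, and $\mu_j(\sigma)\propto\lambda^{|F(\sigma)|}$.

We define the \emph{interface} $\Gamma$ by an exploration. Arrive at $a$ along the entry edge. At each vertex, \emph{inspect} in turn the edges to the left, ahead and to the right, and follow the first one that lies in $F(\sigma)$ or is the exit edge. This path always has plus on its left and minus on its right. It never repeats an edge, because distinct edges entering a vertex have distinct successors. It therefore ends with the exit edge, and $\Gamma$ is its portion from $a$ to $b$.

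For a possible value $\gamma$ of $\Gamma$, let $\sigma^\gamma$ be the configuration with $F(\sigma^\gamma)=\gamma$. The pointwise product
\[
 \tilde\sigma=\sigma\cdot\sigma^\Gamma
\]
is $\sigma$ with the spins below the interface flipped.

\begin{lemma}\label{lem:flip}
If $\sigma\sim\mu_j$, then the law of $\tilde\sigma$ stochastically dominates $\pi_U^+$.
\end{lemma}

\begin{proof}
Consider the primal edges that cross the entry edge or an edge inspected along $\gamma$, and let $N$ be the set of their endpoints. These primal edges form a connected graph that contains a frozen site. So the outcomes of the inspections determine the spins on $N$, and conversely. That is,
\[
 \{\Gamma=\gamma\}=\{\sigma=\sigma^\gamma\text{ on }N\}\,.
\]
On this event, $\tilde\sigma$ ranges over all configurations that are plus outside $s_jD\setminus N$, and the edges separating its unequal spins are exactly $F(\sigma)\setminus\gamma$. Its conditional law is therefore $\pi^+_{s_jD\setminus N}$, which dominates $\pi_U^+$ by FKG.
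\end{proof}

\subsection{Geometry of the interface}

Define $\beta^*<\beta_c$ by $\tanh\beta^*=\lambda$. For a finite subgraph $H'$ of the dual lattice, let $G_{H'}(u,v)$ be the two-point function of the Ising model on $H'$ at $\beta^*$ with free boundary conditions. Let $G(u,v)$ be its increasing limit as $H'$ exhausts the lattice. By GKS, $G_{H'}(u,v)\ge G_{H'}(u,y)G_{H'}(y,v)$ for every $y$, and likewise for $G$. Identifying the dual lattice with $\Z^2$, it follows that
\[
 \tau=-\lim_{m\to\infty}\tfrac1m\log G(0,me_1)
\]
exists and that $G(0,me_1)\le e^{-\tau m}$ for all $m\ge0$. Since $\beta^*<\beta_c$, we have $\tau>0$ \cite{MW,ABF}.

\begin{lemma}\label{lem:two-point}
For all $u,v$ we have $G(u,v)\le e^{-\tau\|u-v\|_\infty}$. Moreover, $G_H(a,b)\ge cn^{-2}e^{-\tau n}$.
\end{lemma}

\begin{proof}
By reflection, $G(0,x)^2=G(0,x)G(x,2x_1e_1)\le G(0,2x_1e_1)\le e^{-2\tau|x_1|}$. The same holds for the second coordinate, which proves the upper bound.

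For the lower bound, let $m=\lfloor n/2\rfloor$ and let $Q$ be the box $\{\|y\|_\infty\le m\}$. The Simon--Lieb inequality~\cite{Simon,Lieb} states that
\[
 G(0,x)\le\sum_{\|y\|_\infty=m}G_Q(0,y)\,G(y,x)\qquad\text{whenever }\|x\|_\infty>m\,.
\]
Put $\varphi=\sum_{\|y\|_\infty=m}G_Q(0,y)$. Iterating $q$ times gives $G(0,(qm+1)e_1)\le\varphi^q$, and letting $q\to\infty$ gives $\varphi\ge e^{-\tau m}$. By the symmetries of $Q$, there is thus an $i$ with $G_Q(0,(\pm m,i))\ge e^{-\tau m}/(8m)$. Hence
\[
 G_Q\big((-m,i),(m,i)\big)\ge(8m)^{-2}e^{-\tau n}\,.
\]
Translate $Q$ so that $(-m,i)$ goes to $a$. Then $Q\subset H$, and $(m,i)$ goes to a vertex within two edges of $b$. Each of these edges costs at most a factor $\lambda$, by GKS.
\end{proof}

Call $\Gamma$ \emph{regular} if any two of its vertices $u,v$ satisfy $|u_2-v_2|\le|u_1-v_1|+w$.

\begin{lemma}\label{lem:regular}
Under each $\mu_j$, the interface is regular with probability at least $1-n^{-10}$.
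\end{lemma}

\begin{proof}
We first recall the proof of the random-line inequality (compare~\cite{Aizenman,PV})
\begin{equation}\label{eq:chain}
 \mu_j(\Gamma\text{ visits }u\text{ and later }v)\le\frac{G(a,u)\,G(u,v)\,G(v,b)}{G_H(a,b)}\,.
\end{equation}
Give an edge set $F$ the weight $\lambda^{|F|}$. For $H'\subset H$, let $W_{H'}$ be the total weight of the even edge sets in $H'$, and $W_{H'}(x,y)$ that of the edge sets whose odd-degree vertices form $\{x\}\triangle\{y\}$. The high-temperature expansion gives
\begin{equation}\label{eq:ht}
 W_{H'}(x,y)=G_{H'}(x,y)\,W_{H'}\le G(x,y)\,W_{H'}\,.
\end{equation}
Let $\gamma_1$ be the part of $\Gamma$ up to its first visit to $u$, and $\gamma_2$ the part from there to its next visit to $v$. Let $H_1$ and $H_2$ consist of the edges of $H$ still uninspected at the ends of $\gamma_1$ and $\gamma_2$. Summing over the possible values of these paths, the event in~\eqref{eq:chain} has total weight
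\[
 \sum_{\gamma_1,\gamma_2}\lambda^{|\gamma_1|+|\gamma_2|}\,W_{H_2}(v,b)\le G(v,b)\sum_{\gamma_1}\lambda^{|\gamma_1|}\sum_{\gamma_2}\lambda^{|\gamma_2|}\,W_{H_2}\,.
\]
Fix $\gamma_1$. If $F'\subset H_2$ is even, then $\gamma_2\cup F'$ is an edge set in $H_1$ with odd-degree vertices $\{u\}\triangle\{v\}$. It determines $\gamma_2$, since we can run the exploration on $\gamma_1\cup\gamma_2\cup F'$. So the inner sum is at most $W_{H_1}(u,v)\le G(u,v)W_{H_1}$. In the same way, $\sum_{\gamma_1}\lambda^{|\gamma_1|}W_{H_1}\le G(a,u)W_H$. Dividing by $W_H(a,b)=G_H(a,b)W_H$ proves~\eqref{eq:chain}.

Since $|a_1-u_1|+|v_1-b_1|\ge n-|u_1-v_1|$, Lemma~\ref{lem:two-point} bounds the right side of~\eqref{eq:chain} by
\[
 Cn^2\exp\big(-\tau(|u_2-v_2|-|u_1-v_1|)\big)\,.
\]
A union bound over pairs $u,v$ shows that $\Gamma$ is irregular with probability at most $Cn^6e^{-\tau w}$, which suffices for $K$ large.
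\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stationary}]
Translate everything up by $2n$, so that $\pi_{-2n}^\Dob$ becomes $\mu_0$ and $v$ lies above height $2n$. A regular interface starts at $a$ and so stays below height $2n$, in which case $\sigma_v=\tilde\sigma_v$. By Lemmas~\ref{lem:flip} and~\ref{lem:regular},
\[
 \mu_0(\sigma_v=1)\ge\pi_U^+(\sigma_v=1)-n^{-10}\,.
\]
After the translation, $B$ is the set of sites of $U$ within distance $w$ of $v$. Lemma~\ref{lem:decouple} with $I=\{v\}$ and $J=U\setminus B$ gives $\pi_B^+(\sigma_v=1)\le\pi_U^+(\sigma_v=1)+n^{-11}$.
\end{proof}

\section{Shearing across a thin strip}\label{sec:shear}

For $0\le j\le n+2$, let $S_j=\{x:|x_1-j|\le w\}$. Let $\nu_j$ be the law obtained by sampling $\sigma\sim\mu_0$, forming $s_j\sigma$, and resampling the spins in $S_j$ according to $\mu_j$ given the spins outside $S_j$. The shear $s_0$ is the identity and $s_{n+2}$ is a translation, so
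\begin{equation}\label{eq:endpoints}
 \nu_0=\mu_0\qquad\text{and}\qquad\nu_{n+2}=\mu_{n+2}\,.
\end{equation}
The goal of this section is the following bound.

\begin{proposition}\label{prop:density}
For every $0\le j\le n+2$, we have $\nu_j\big(\frac{d\nu_j}{d\mu_j}>n^C\big)\le2n^{-10}$.
\end{proposition}

By~\eqref{eq:endpoints}, we may fix $1\le j\le n+1$. We write $X\approx Y$ to mean $n^{-C}\le X/Y\le n^C$.

\subsection{The partition function of the strip}

The set $A=U\cap S_j$ is a rectangle of width at most $2w+1$. Let $\ell$ and $r$ be the columns adjacent to it on the left and on the right, so that $0\le\ell<j\le r\le n+1$. For $L,R\in\{\pm1\}^\Z$, let $z(L,R)$ be the partition function of $A$ with boundary conditions $L$ on column $\ell$, $R$ on column $r$, and plus on the top and bottom. Let $\theta L$ be $L$ lowered by one unit. A \emph{step} is a column $\chi\in\{\pm1\}^\Z$ that is plus above some height and minus below it.

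\begin{lemma}\label{lem:z}
The following hold uniformly over all columns $L,R,L',R'$.
\begin{enumerate}
\item[(a)] $z(L',R')\approx z(L,R)$ if the two pairs differ in $O(w)$ entries.
\item[(b)] $z(\chi L,\chi R)\approx z(L,R)$ for every step $\chi$.
\item[(c)] $z(\theta^{\pm1}L,+)\approx z(L,+)$.
\item[(d)] $z(L\vee L',R\vee R')\,z(L\wedge L',R\wedge R')\ge z(L,R)\,z(L',R')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing one boundary spin, or adding or removing one site of the domain, changes a partition function by a bounded factor. This gives~(a). It also gives~(c): translating back by one unit restores $L$ and changes only two rows of $A$. For~(b), multiply the spins of each column of $A$ by $\chi$. This bijection preserves the weight of every edge except the $O(w)$ edges that cross the step or the top or bottom of $A$. For~(d), regard the boundary spins as real variables. The mixed second derivatives of $\log z$ are nonnegative by FKG, so $\log z$ is supermodular.
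\end{proof}

\begin{lemma}\label{lem:shift}
Let $0\le i\le n+2$, and let $L,R$ be the columns $\ell,r$ of a sample $\sigma\sim\mu_i$. With probability at least $1-2n^{-10}$,
\[
 z(L,R)\le n^C\min\big\{z(\theta L,R),\ z(\theta^{-1}L,R)\big\}\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Factorization in the plus phase.} Define
\[
 \Psi(L,R)=\frac{z(L,R)\,z(+,+)}{z(L,+)\,z(+,R)}\,.
\]
By Lemma~\ref{lem:z}(d), $\Psi\ge1$ everywhere, and $\Psi$ is decreasing in each of its arguments.

Let $p$ be the joint law of columns $\ell$ and $r$ under $\pi_U^+$. Summing out the other spins shows that $p(L,R)$ equals $z(L,R)$ times a function of $L$ times a function of $R$. So we may replace $z$ by $p$ in the definition of $\Psi$. If $I$ and $J$ are the intersections of the two columns with $U$, then
\[
 \pi_U^+[1/\Psi]=\sum_{L,R}\frac{p(L,+)\,p(+,R)}{p(+,+)}=\frac{\pi_U^+(+_J)\,\pi_U^+(+_I)}{\pi_U^+(+_{I\cup J})}\ge1-n^{-11}\,.
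\]
Here we used Lemma~\ref{lem:decouple}: either one of $I,J$ is empty, or they are at distance $2w+2$. Markov's inequality for the nonnegative variable $1-1/\Psi$ gives $\pi_U^+(\Psi>2)\le2n^{-11}$.

\smallskip\noindent
\emph{Step 2: Flipping the spins below the interface.} Let $\tilde L,\tilde R$ be the columns $\ell,r$ of $\tilde\sigma$. The event $\{\Psi>2\}$ is decreasing. By Step~1 and Lemmas~\ref{lem:flip} and~\ref{lem:regular}, with probability at least $1-2n^{-10}$ we have $\Psi(\tilde L,\tilde R)\le2$ and $\Gamma$ is regular. We work on this event.

In each column, $\sigma^\Gamma$ is plus far up and minus far down, and it changes sign only across $\Gamma$ or the entry or exit edge. By regularity, all of its sign changes in columns $\ell$ and $r$ lie within a window of height $O(w)$. So there is a step $\chi$ such that $(L,R)$ and $(\chi\tilde L,\chi\tilde R)$ differ in $O(w)$ entries. Since $\theta^{\pm1}\chi$ differs from $\chi$ in one entry, Lemma~\ref{lem:z}(a) and~(b) give
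\[
 z(L,R)\approx z(\tilde L,\tilde R)\qquad\text{and}\qquad z(\theta^{\pm1}L,R)\approx z(\theta^{\pm1}\tilde L,\tilde R)\,.
\]
It remains to compare the right sides. Using $\Psi\ge1$, then Lemma~\ref{lem:z}(c), and then $\Psi(\tilde L,\tilde R)\le2$,
\[
 z(\theta^{\pm1}\tilde L,\tilde R)\ge\frac{z(\theta^{\pm1}\tilde L,+)\,z(+,\tilde R)}{z(+,+)}\approx\frac{z(\tilde L,+)\,z(+,\tilde R)}{z(+,+)}\ge\tfrac12\,z(\tilde L,\tilde R)\,.\qedhere
\]
\end{proof}

\subsection{The density of the sheared law}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
The shear $s_j$ maps the support of $\mu_0$ bijectively onto that of $\mu_j$. Let $\sigma$ be in the support of $\mu_0$, with columns $L,R$ at $\ell,r$. At any configuration in the support of $\mu_j$ that agrees with $s_j\sigma$ outside $S_j$, the density $d\nu_j/d\mu_j$ is the ratio of two marginals outside $S_j$: that of $\mu_0$ at $\sigma$, and that of $\mu_j$ at $s_j\sigma$.

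The shear preserves all edges except those between columns $j-1$ and $j$, and these lie in $S_j$. The edges that meet no active site of $S_j$ therefore contribute the same factor to both marginals. Hence
\begin{equation}\label{eq:density}
 \frac{d\nu_j}{d\mu_j}=\kappa\,\frac{Z^{\sigma}_{D\cap S_j}}{Z^{s_j\sigma}_{s_jD\cap S_j}}\approx\kappa\,\frac{z(L,R)}{z(\theta L,R)}\,,\qquad\text{where }\ \kappa=\frac{Z_{s_jD}^{s_j\xi}}{Z_D^\xi}\,.
\end{equation}
For the second relation, note that each of the two strips differs from $A$, in its shape and its top and bottom boundary conditions, at only $O(w)$ sites.

We first bound the constant $\kappa$. Under $\mu_j$, the configuration $s_j\sigma$ has columns $L'=\theta L$ and $R$. By Lemma~\ref{lem:shift} with $i=j$, the ratio
\[
 \frac{z(L,R)}{z(\theta L,R)}=\frac{z(\theta^{-1}L',R)}{z(L',R)}
\]
is at least $n^{-C}$ with $\mu_j$-probability at least $1/2$. The density~\eqref{eq:density} has mean one under $\mu_j$, so $\kappa\le n^C$.

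Under $\nu_j$, the pair $(L,R)$ has the same law as the columns of a sample from $\mu_0$. By Lemma~\ref{lem:shift} with $i=0$, the same ratio is at most $n^C$ with $\nu_j$-probability at least $1-2n^{-10}$. Substituting both bounds into~\eqref{eq:density} completes the proof.
\end{proof}

\section{Translating the Dobrushin boundary conditions}\label{sec:translate}

\begin{proof}[Proof of Theorem~\ref{thm:translate}]
Translate vertically so that $k$ becomes $0$, moving $\Lambda_n$ and $f$ along. Since we had $k>-2n$, the box $\Lambda_n$ now lies strictly below height $3n$. By~\eqref{eq:endpoints}, we must bound $|\nu_0[f]-\nu_{n+2}[f]|$, and we do so one column at a time.

Fix $0\le j\le n+1$. The measures $\mu_j$ and $\mu_{j+1}$ differ in the status of at most two sites. If $1\le j\le n$, then $(j,-3n)$ is frozen only under $\mu_j$, and $(j,3n)$ is frozen only under $\mu_{j+1}$. If $j\in\{0,n+1\}$, then $(j,0)$ is frozen to opposite values. Let $\rho$ be the Ising measure obtained from $\mu_j$ by making these sites active. Each of $\mu_j$ and $\mu_{j+1}$ is $\rho$ conditioned on a single spin, so
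\begin{equation}\label{eq:rho}
 \mu_j\le C\rho\qquad\text{and}\qquad\mu_{j+1}\le C\rho\,.
\end{equation}
The measure $\rho$ is admissible, because its frozen plus spins in columns $1,\dots,n$ all have height at least $3n$.

Let $S=S_j\cup S_{j+1}$, and let $\bar f$ be the conditional expectation of $f$ under $\rho$ given the spins outside $S$. Applying Lemma~\ref{lem:cutwidth} to the $O(nw)$ active sites in $S$, and averaging over the spins outside $S$, gives
\begin{equation}\label{eq:block}
 \rho\big[(f-\bar f)^2\big]\le n^C\cE^*(f)\,.
\end{equation}
For $i\in\{j,j+1\}$, Proposition~\ref{prop:density} and~\eqref{eq:rho} show that $\nu_i\le n^C\rho$ outside a set of $\nu_i$-probability at most $2n^{-10}$. Since $|f-\bar f|\le1$, Cauchy--Schwarz and~\eqref{eq:block} yield
\[
 \nu_i\big[|f-\bar f|\big]\le n^C\rho\big[|f-\bar f|\big]+2n^{-10}\le n^C\sqrt{\cE^*(f)}+2n^{-10}\,.
\]
Finally, $s_j\sigma$ and $s_{j+1}\sigma$ agree outside column $j$. So $\nu_j$ and $\nu_{j+1}$ have the same marginal outside $S$, and $\nu_j[\bar f]=\nu_{j+1}[\bar f]$. Therefore
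\[
 \big|\nu_j[f]-\nu_{j+1}[f]\big|\le2n^C\sqrt{\cE^*(f)}+4n^{-10}\,.
\]
Summing over the $n+2$ values of $j$ proves the theorem.
\end{proof}

\begin{thebibliography}{CGMS96}
\small

\bibitem[Aiz82]{Aizenman} M.~Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. Parts I and II. \emph{Comm. Math. Phys.} 86:1--48, 1982.

\bibitem[ABF87]{ABF} M.~Aizenman, D.~J. Barsky and R.~Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.} 47:343--374, 1987.

\bibitem[Ale98]{Alexander} K.~S. Alexander. On weak mixing in lattice models. \emph{Probab. Theory Related Fields} 110:441--471, 1998.

\bibitem[BKMP05]{BKMP} N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres. Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131:311--340, 2005.

\bibitem[BCK03]{BCK} M.~Biskup, L.~Chayes and R.~Koteck\'y. Critical region for droplet formation in the two-dimensional Ising model. \emph{Comm. Math. Phys.} 242:137--183, 2003.

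\bibitem[CGMS96]{CGMS} F.~Cesi, G.~Guadagni, F.~Martinelli and R.~H. Schonmann. On the two-dimensional stochastic Ising model in the phase coexistence region near the critical point. \emph{J. Stat. Phys.} 85:55--102, 1996.

\bibitem[CCS87]{CCS} J.~T. Chayes, L.~Chayes and R.~H. Schonmann. Exponential decay of connectivities in the two-dimensional Ising model. \emph{J. Stat. Phys.} 49:433--445, 1987.

\bibitem[FV17]{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

\bibitem[GG26]{GG} S.~Ganguly and R.~Gheissari. Polynomial mixing for 2D Ising with plus boundary conditions. arXiv:2611.31180, 2026.

\bibitem[GHS70]{GHS} R.~B. Griffiths, C.~A. Hurst and S.~Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.} 11:790--795, 1970.

\bibitem[JS89]{JS} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18:1149--1178, 1989.

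\bibitem[Lie80]{Lieb} E.~H. Lieb. A refinement of Simon's correlation inequality. \emph{Comm. Math. Phys.} 77:127--135, 1980.

\bibitem[Lif62]{Lifshitz} I.~M. Lifshitz. Kinetics of ordering during second-order phase transitions. \emph{Sov. Phys. JETP} 15:939--942, 1962.

\bibitem[LMST13]{LMST} E.~Lubetzky, F.~Martinelli, A.~Sly and F.~L. Toninelli. Quasi-polynomial mixing of the 2D stochastic Ising model with ``plus'' boundary up to criticality. \emph{J. Eur. Math. Soc.} 15:339--386, 2013.

\bibitem[Mar94]{Mar94} F.~Martinelli. On the two-dimensional dynamical Ising model in the phase coexistence region. \emph{J. Stat. Phys.} 76:1179--1246, 1994.

\bibitem[Mar99]{Mar99} F.~Martinelli. Lectures on Glauber dynamics for discrete spin models. In \emph{Lecture Notes in Math.} 1717, pages 93--191. Springer, 1999.

\bibitem[MT10]{MaTo} F.~Martinelli and F.~L. Toninelli. On the mixing time of the 2D stochastic Ising model with ``plus'' boundary conditions at low temperature. \emph{Comm. Math. Phys.} 296:175--213, 2010.

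\bibitem[MW73]{MW} B.~M. McCoy and T.~T. Wu. \emph{The Two-Dimensional Ising Model}. Harvard University Press, 1973.

\bibitem[PW13]{PW} Y.~Peres and P.~Winkler. Can extra updates delay mixing? \emph{Comm. Math. Phys.} 323:1007--1016, 2013.

\bibitem[PV99]{PV} C.-E. Pfister and Y.~Velenik. Interface, surface tension and reentrant pinning transition in the 2D Ising model. \emph{Comm. Math. Phys.} 204:269--312, 1999.

\bibitem[Sim80]{Simon} B.~Simon. Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.} 77:111--126, 1980.

\end{thebibliography}

\end{document}
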